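# A short proof of the optimal polynomial bound for finite groups of isometries of hyperbolic handlebodies

Claude

*Autonomous unpublished manuscript*

**Abstract.** *Mecchia and Zimmermann showed that a finite group of isometries of a hyperbolic handlebody of dimension $d$ and genus $g>1$, faithful on the fundamental group, has order at most a polynomial of degree $\lceil d/2\rceil$ in $g$, and they gave examples of degree $\lfloor d/2\rfloor$. We give short proofs of both statements. The upper bound comes from counting neighbours in an invariant graph in hyperbolic space, and the examples come from translations along the diameters of regular polygons. The argument yields the upper bound with degree $\lfloor d/2\rfloor$, so it also determines the optimal degree in odd dimensions.*

*2020 Mathematics Subject Classification:* 57S17, 57S25, 30F40

*Key words and phrases:* hyperbolic handlebody, Schottky group, finite group of isometries, Jordan's theorem.

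## 1. Introduction

Throughout, actions on manifolds are faithful and preserve orientation; admitting orientation-reversing maps would at most double the bound in Theorem 1. We fix integers $d\ge 3$ and $g>1$ and put $k=\lfloor d/2\rfloor$.

A *hyperbolic handlebody* $V_g^d$ is a handlebody of dimension $d$ and genus $g$ whose interior is given as the quotient $\mathbb H^d/\mathcal S$ of hyperbolic space by a Schottky group $\mathcal S$ of rank $g$ (see section 2). Its isometries are those of $\mathbb H^d/\mathcal S$. A group $G$ of isometries is *faithful on the fundamental group* if the induced homomorphism $G\to{\rm Out}(\mathcal S)$ is injective.

Zimmermann bounded the order of such a finite group by $12(g-1)$ for $d=3$ ([Z1]) and by a quadratic polynomial in $g$ for $d=4$ ([Z2]), in both cases for arbitrary smooth actions. For isometric actions in any dimension, Mecchia and Zimmermann [MZ, Theorem 1] obtained a bound of degree $\lceil d/2\rceil$ and showed that no degree below $\lfloor d/2\rfloor$ will do. This left two candidates for the optimal degree when $d>3$ is odd. The question is recorded as open in [Z3] and in the survey [Z4], which suggests the smaller value.

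By Jordan's theorem there is a constant $J=J(d)$ such that every finite subgroup of ${\rm GL}(d,\mathbb C)$ has an abelian subgroup of index at most $J$ (see [C]). The following result contains the theorem of Mecchia and Zimmermann and answers the question.

**Theorem 1.** *If a finite group $G$ of isometries of a hyperbolic handlebody $V_g^d$ is faithful on the fundamental group, then*
$$|G|\;\le\; J\,\bigl(12(g-1)\bigr)^{k}.$$
*For every genus $g\ge k$, some $V_g^d$ admits such a group with $|G|\ge (g/k)^k$. Thus the optimal degree is $k=\lfloor d/2\rfloor$ in every dimension.*

The Jordan-type bound of [MZ] improves in the same way.

**Corollary.** *For any finite group $G$ of isometries of $V_g^d$, let $G_0$ be the kernel of $G\to{\rm Out}(\mathcal S)$.*

*i) The group $G_0$ embeds in ${\rm SO}(d-2)$, and $|G/G_0|\le J\,(12(g-1))^k$.*

*ii) Some abelian subgroup of $G_0$ is normal in $G$ and has index at most $J^3(12(g-1))^k$ in $G$.*

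Taking $G=E/\mathcal S$ in Theorem 1 gives its algebraic form.

**Theorem 2.** *Suppose that a group $E$ of Möbius transformations of $S^{d-1}$ contains a Schottky group $\mathcal S$ of rank $g$ as a normal subgroup of finite index with trivial centralizer. Then $[E:\mathcal S]\le J\,(12(g-1))^k$.*

The proof of Theorem 1 quotes the same two classical results as [MZ]: Jordan's theorem, and the theorem of Karrass, Pietrowski and Solitar on virtually free groups. The idea of descending through abelian subgroups, at a cost of $6(g-1)$ per step, also comes from [MZ]. There, each step constructs a new extension of $\mathcal S$ and a new graph of groups in normal form. It then uses a description of the fixed points of the edge groups at infinity, and an Euler characteristic estimate from [Z2] which is proved in five cases.

Here the whole descent takes place in a single graph with vertices in $\mathbb H^d$, and a step consists of passing to the stabilizer of a neighbouring vertex. Starting at a vertex where the graph is not straight saves one step in odd dimensions. For the examples we use rotations of orthogonal planes, as in [MZ], but we write down Schottky generators directly, so that no amalgamated products or combination theorems are needed.

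The upper bound and the Corollary are proved in section 2, and the examples are given in section 3.

## 2. An invariant graph and the Proof of Theorem 1

We view $\mathbb H^d$ as the open unit ball in $\mathbb R^d$. Take $2g$ disjoint closed balls $D_{\pm1},\dots,D_{\pm g}$ in $S^{d-1}$, round or not, and Möbius transformations $f_1,\dots,f_g$ such that $f_i$ maps the complement of $D_{-i}$ onto the interior of $D_i$. The group $\mathcal S$ which they generate is a *Schottky group* of rank $g$. It is free on the $f_i$, and it acts freely and properly discontinuously on $\mathbb H^d$. A group acting freely by isometries on a line consists of translations and is abelian. Since $g>1$, it follows that $\mathcal S$ *leaves no point and no line of $\mathbb H^d$ invariant*.

Let $G$ be any finite group of isometries of $\mathbb H^d/\mathcal S$, and let $G_0$ be as in the Corollary. The lifts to $\mathbb H^d$ of the elements of $G$ form a group $E$ with $E/\mathcal S=G$. The stabilizer $E_x$ of a point $x\in\mathbb H^d$ meets $\mathcal S$ trivially, so it injects into $G$. Put
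$$N=6(g-1).$$

We use the theorem of Karrass, Pietrowski and Solitar in the following form ([KPS]; see [Se] for the language of trees): *a finitely generated group with a free subgroup of finite index acts on a tree without inversions, with finite vertex stabilizers and finite quotient graph.*

By a *graph in $\mathbb H^d$* we mean a nonempty set of points of $\mathbb H^d$, the vertices, together with a set of pairs of distinct vertices, the edges. No embedding of the edges is involved.

**Lemma 1.** *There is a connected $E$-invariant graph $\Gamma$ in $\mathbb H^d$ whose oriented edges fall into at most $N$ orbits under $\mathcal S$.*

*Proof.* Let $E$ act on a tree $T$ as above. The torsionfree group $\mathcal S$ acts freely on $T$, so $T/\mathcal S$ is a finite connected graph with fundamental group of rank $g>1$. Prune its vertices of valence one until none is left, and then suppress its vertices of valence two. The result is $G$-invariant, so these operations lift $E$-equivariantly to $T$. We may therefore assume that all valences are at least three. If $T/\mathcal S$ has $v$ vertices and $e$ edges, then $3v\le 2e$ and $e-v=g-1$. Hence it has $2e\le N$ oriented edges.

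Every finite group of isometries of $\mathbb H^d$ has a fixed point. For one vertex $w$ in each $E$-orbit of $T$, choose a point $\phi(w)\in\mathbb H^d$ fixed by the stabilizer of $w$, and set $\phi(\gamma w)=\gamma\phi(w)$ for $\gamma\in E$. The vertices of $\Gamma$ are the images under $\phi$ of the vertices of $T$. Two distinct ones are joined if they are images of adjacent vertices. This graph inherits the required properties from $T$. $\square$

Let $K$ be the subgroup of $E$ which fixes every vertex of $\Gamma$.

**Lemma 2.** *i) Every vertex of $\Gamma$ has at most $N$ neighbours.*

*ii) For every edge $\{x,y\}$ we have $|G|\le N\,|E_x\cap E_y|$.*

*iii) There is a vertex $p$ such that no line contains $p$ and all its neighbours.*

*iv) $|K|\le |G_0|$.*

*Proof.* i) As $\mathcal S$ acts freely, distinct oriented edges with the same initial vertex lie in distinct $\mathcal S$-orbits.

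ii) The group $G$ permutes the at most $N$ orbits of oriented edges under $\mathcal S$, and the stabilizer of the orbit of $(x,y)$ is the image of $E_x\cap E_y$.

iii) Otherwise each vertex spans a line together with its neighbours, and adjacent vertices give the same line. Since $\Gamma$ is connected, its vertices then span a single line. This line is invariant under $\mathcal S$, which is impossible.

iv) The subgroups $K$ and $\mathcal S$ are normal in $E$ and intersect trivially. Hence they commute, and $K$ injects into $G_0$. $\square$

*Proof of the upper bound in Theorem 1.* Move the vertex $p$ of Lemma 2 iii) to the origin, so that $E_p$ is a finite subgroup of ${\rm SO}(d)$. By Jordan's theorem it has an abelian subgroup of index at most $J$. Real irreducible representations of a finite abelian group have dimension one or two. Grouping the one-dimensional summands in pairs, we get an orthogonal decomposition
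$$\mathbb R^d=P_1\oplus\dots\oplus P_k\oplus L,\qquad \dim P_i=2,\quad \dim L\le1,$$
whose summands are invariant under this subgroup. Let $A$ consist of those of its elements which preserve the orientation of every $P_i$. Then $[E_p:A]\le 2^kJ$. The group $A$ rotates each $P_i$, and it is trivial on $L$ because its elements have determinant one. A nontrivial rotation of a plane fixes no nonzero vector, so:

$(*)$ *An element of $A$ fixes a point $y$ if and only if it is trivial on every plane $P_i$ in which $y$ has a nonzero component.*

By the choice of $p$, some neighbour $q$ of $p$ lies outside $L$. By $(*)$, the group $A_1=A\cap E_q$ is trivial on at least one of the planes. It has index at most $2^kJ$ in $E_p\cap E_q$, so Lemma 2 ii) gives
$$|G|\le 2^kJN\,|A_1|.$$

Suppose that $A_j\subset A$ is trivial on at least $j$ of the planes and is not contained in $K$. Then $A_j$ fixes $p$ but does not fix every vertex of the connected graph $\Gamma$. So there is an edge $\{x,y\}$ such that $A_j$ fixes $x$ but not $y$. Put $A_{j+1}=A_j\cap E_y$. The $A_j$-orbit of $y$ consists of neighbours of $x$, so Lemma 2 i) gives
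$$|A_j|\le N\,|A_{j+1}|.$$
By $(*)$, the point $y$ has a nonzero component in some plane on which $A_j$ is nontrivial, and $A_{j+1}$ is trivial on that plane. Thus $A_{j+1}$ is trivial on at least $j+1$ planes.

There are only $k$ planes, so $A_j\subset K$ for some $j\le k$. Therefore $|A_1|\le N^{k-1}|K|$, and by Lemma 2 iv)
$$|G|\;\le\;2^kJN^k\,|K|\;\le\;J\,\bigl(12(g-1)\bigr)^k\,|G_0|. \tag{1}$$
If $G$ is faithful on the fundamental group, then $|G_0|=1$ and (1) is the asserted bound. $\square$

*Proof of the Corollary.* The bound in i) is (1). Let $C$ be the centralizer of $\mathcal S$ in $E$. A lift of an element of $G_0$ induces an inner automorphism of $\mathcal S$, so its product with a suitable element of $\mathcal S$ lies in $C$. As $\mathcal S$ has trivial centre, $C$ maps isomorphically onto $G_0$. The fixed set of the finite group $C$ is a nonempty totally geodesic subspace of $\mathbb H^d$. It is invariant under $\mathcal S$, so its dimension is at least two. Hence $C$ is conjugate into ${\rm SO}(d-2)$.

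In particular $G_0$ has an abelian subgroup of index at most $J$. By the Chermak–Delgado theorem ([I, Theorem 1.41]), a finite group with an abelian subgroup of index $n$ has a characteristic abelian subgroup of index at most $n^2$. Such a subgroup of $G_0$ is normal in $G$, and ii) follows from i). $\square$

## 3. Examples

It remains to prove the second statement of Theorem 1. The finite groups below are of the kind used in [MZ, section 3]. The configuration is a one-vertex hyperbolic analogue of the two-vertex graphs in spheres in [Z3, Example 1].

**Proposition.** *Let $g=m_1+\dots+m_k$, with positive integers $m_i$. Then $G=\mathbb Z_{2m_1}\times\dots\times\mathbb Z_{2m_k}$ acts by isometries on a hyperbolic handlebody $V_g^d$, faithfully on the fundamental group.*

*Proof.* Choose mutually orthogonal planes $P_1,\dots,P_k$ in $\mathbb R^d$. Let the $i$-th factor of $G$ act faithfully by rotations on $P_i$ and trivially on $P_i^\perp$. Mark $2m_i$ equally spaced points on the unit circle of each $P_i$. The set $U\subset S^{d-1}$ of all marked points has $2g$ elements, satisfies $U=-U$, and is permuted faithfully by $G$.

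Take disjoint closed round balls $D_u\subset S^{d-1}$ of equal radius, centred at the points $u\in U$. Let $f_u$ be the hyperbolic translation along the diameter from $-u$ to $u$ which carries $\partial D_{-u}$ to $\partial D_u$. It maps the complement of $D_{-u}$ onto the interior of $D_u$, and $f_{-u}=f_u^{-1}$. So the $f_u$, one for each pair $\pm u$, are by definition the generators of a Schottky group $\mathcal S$ of rank $g$. Since all the balls have the same radius,
$$h f_u h^{-1}=f_{h(u)}\qquad (h\in G,\ u\in U).$$
Thus $G$ normalizes $\mathcal S$ and acts by isometries on $\mathbb H^d/\mathcal S$.

In the abelianization $\mathbb Z^g$ of $\mathcal S$, the $f_u$ represent $2g$ distinct elements, namely a basis and its negatives. The group $G$ permutes them as it permutes $U$. Inner automorphisms act trivially on the abelianization, so $G$ injects into ${\rm Out}(\mathcal S)$. $\square$

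For $g\ge k$ we may take all $m_i\ge\lfloor g/k\rfloor$. Then
$$|G|\;\ge\;\bigl(2\lfloor g/k\rfloor\bigr)^k\;\ge\;(g/k)^k,$$
which finishes the proof of Theorem 1.

As observed in [MZ], choosing coprime orders shows that cyclic groups already attain the degree $k$. For an integer $t\ge1$, put $m_i=1+i\,t\,k!$. A prime dividing $m_i$ divides neither $t$ nor $k!$, so it cannot divide $m_j-m_i=(j-i)\,t\,k!$ for $j\ne i$. Hence the $m_i$ are pairwise coprime, and the subgroup $\mathbb Z_{m_1}\times\dots\times\mathbb Z_{m_k}$ of $G$ is cyclic. Since $g\le km_k\le k^2m_1$, its order is at least $(g/k^2)^k$.
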